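# Beyond Dynamic Programming: Approximation Schemes and Tight Lower Bounds for Robust MDPs with Low-Dimensional Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study robust Markov decision processes (RMDPs) whose transition probabilities depend affinely on a fixed number $d$ of unknown parameters. The parameters may couple all states and actions, so the robust Bellman equation fails and optimal policies may need infinite memory. We show that these RMDPs can nevertheless be approximately solved, efficiently, over all history-dependent policies. Let $H=1/(1-\gamma)$ be the effective horizon. When the parameters range over a box, a simplex, or any polytope with a bounded number of vertices, we compute an $\epsilon$-optimal policy in time polynomial in the instance size and $H$, and quasi-polynomial in $1/\epsilon$. For arbitrary uncertainty sets of dimension $d\ge2$ and $n=H/\epsilon$, we give an algorithm whose running time is a polynomial in the instance size times $n^{O((\log n/\log\log n)^d)}$. Under the Exponential Time Hypothesis, this exponent is optimal up to a constant factor. The same expression gives, unconditionally, the worst-case number of memory states needed by an $\epsilon$-optimal policy. Our algorithms compress the likelihood of the observed trajectory and then solve one linear program.

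## 1. Introduction

In a robust MDP, a decision-maker looks for the policy with the best worst-case return over an *uncertainty set* of transition probabilities. The problem is well understood when this set is a Cartesian product over state-action pairs [10, 16] or over states [19]. Such *rectangular* sets lead to a Bellman equation, but they cannot express that one unknown quantity, such as a failure rate or a treatment effect, acts in many states at once.

Grand-Clément, Si and Wang [5] show that dynamic programming cannot remove this limitation. Any set compatible with the robust Bellman equation, including the r-rectangular sets of [4], gives the same worst-case values as its rectangular extension. They conclude by asking for models of uncertainty that are not compatible with dynamic programming and can still be solved efficiently.

The general results in this direction are mostly negative. Evaluating a stationary policy is NP-hard [19]. Suilen and Pérez [18] prove that comparing the optimal value with a threshold is undecidable, although the value can be approximated. They also show that optimal policies may need infinite memory even when the uncertainty set is a line segment. For finite uncertainty sets, the value can be approximated in polynomial space when the probabilities are given in unary [3].

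Other algorithms optimize over stationary policies only [13], treat particular norm balls [12], or let the decision-maker observe the realized transition probabilities [15]. The problem can also be reformulated as a Bayes-adaptive MDP under a worst-case prior [14]; see [1] for a given prior. The state is then a distribution over the uncertainty set, and [14] leaves computational methods for future work.

A natural candidate for tractability is the affine model of [19] with few parameters. Two special cases are easy. If the set consists of a bounded number of kernels, one can discretize the posterior. If only a bounded number of distinct affine functions occur as transition probabilities, one can count how often each is observed. Neither method covers even a general line segment. Its worst case may be an interior point, and its transitions may all carry different information about the parameter. We are not aware of an earlier algorithm for this case whose running time is subexponential in the horizon.

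**Research Question.** *Can an RMDP with a bounded number of uncertain parameters be solved efficiently, however these parameters couple the states? How much time and memory does this take?*

We consider rewards in $[0,1]$, normalize returns to $[0,1]$, and write
$$H=\frac1{1-\gamma},\qquad n=\frac H\epsilon,\qquad \beta_d(n)=\frac{(\log n)^{d+1}}{(\log\log n)^d}.$$
Our **main contributions** are the following.

**A polynomial-time approximation scheme.** Suppose the parameters range over a polytope with a bounded number of vertices. We compute an $\epsilon$-optimal policy in time
$$\mathrm{poly}(\text{size},H)\cdot 2^{O(\log^{2d+2}(1/\epsilon))},$$
where the degree of the polynomial does not depend on $\epsilon$ (Theorem 2). We assume no ergodicity, no identifiability, no lower bound on the probabilities and no bound on the radius of the set.

**An algorithm for every set of fixed dimension.** For sets of any shape, time $\mathrm{poly}(\text{size})\cdot2^{O(\beta_d(n))}$ and $O(\beta_d(n))$ bits of memory suffice when $d\ge2$. When $d=1$, the same holds with $\log^2n$ in place of $\beta_d(n)$ (Theorem 1).

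**Matching lower bounds.** For every $d\ge1$, an $\epsilon$-optimal policy may need $\Omega(\beta_d(n))$ bits of memory. Under the Exponential Time Hypothesis (ETH), the value cannot be approximated in time $\mathrm{poly}(\text{size})\cdot2^{o(\beta_d(n))}$ (Theorem 3). Theorem 1 is therefore tight for all $d\ge2$, and the dependence on $1/\epsilon$ in Theorem 2 cannot be made polynomial.

Several of our tools have precedents. Hsu, Lee and Rong [7] bound the cost of planning by a covering number of the reachable beliefs. Polynomial approximations of log-likelihoods serve as approximate sufficient statistics in [8], and [6] studies the size of such statistics for independent samples. Our linear program is a compressed sequence form [11], and our frames are barycentric spanners [2]. The new ingredients are a sharp covering bound for products of affine functions, an online compression of size polynomial in $H$, and the matching hard instances.

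Section 2 reduces the problem to compressing likelihoods. Sections 3 and 4 give the two algorithms, Section 5 proves the lower bounds, and Section 6 discusses consequences and limitations.

### 1.1. Notations

We write $\log$ for the logarithm in base 2 and $\Delta(\mathcal E)$ for the simplex over a finite set $\mathcal E$. Hidden constants, including degrees of polynomials, depend only on $d$, and in Section 4 on the number of vertices. Auxiliary symbols are local to their section. We use two standard facts.

- **(F1)** For $|z|\le1/2$, the Taylor polynomial of degree $D\ge 1$ of $\ln(1+z)$ has error at most $|z|^D$.
- **(F2)** In a normed space of dimension $j$, a ball of radius $r$ contains at most $(1+2r/\eta)^j$ points at mutual distance at least $\eta$.

## 2. Preliminaries on robust MDPs

An instance consists of finite sets $\mathcal S$ and $\mathcal A$ of states and actions, rewards $r_{sas'}\in[0,1]$, a discount factor $\gamma\in[0,1)$, an initial distribution $\mu$, and an uncertainty set $\mathcal P\subset\Delta(\mathcal S)^{\mathcal S\times\mathcal A}$.

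**Definition 1 (Low-dimensional uncertainty).** The set $\mathcal P$ is *$d$-dimensional* if $\mathcal P=\{P^\theta:\theta\in U\}$, where $\theta\mapsto P^\theta$ is affine, $U$ is a nonempty subset of a full-dimensional polytope $K\subset\mathbb R^d$, and $P^\theta$ is a transition kernel for every $\theta\in K$.

Every set of kernels of affine dimension $d$ has this form: take for $K$ all the kernels in its affine hull. In statements on running time, the data are rational and $U$ is either $K$ or an explicit finite set. Remark 1 covers other sets. Our bounds on memory hold for every $U$.

The parameter is chosen once and is not revealed. Let $\Pi_{\sf H}$ be the set of randomized history-dependent policies, and put
$$R(\pi,\theta)=(1-\gamma)\,\mathbb E^{\pi,P^\theta}\sum_{t\ge0}\gamma^tr_{s_ta_ts_{t+1}},\qquad R^\star=\sup_{\pi\in\Pi_{\sf H}}\inf_{\theta\in U}R(\pi,\theta).$$
A policy is *$\epsilon$-optimal* if its worst-case return is at least $R^\star-\epsilon$. A policy with memory set $\mathcal M$ chooses its action from the current state and an element of $\mathcal M$, and updates this element after each transition. Both steps may be randomized. Such a policy uses $\log|\mathcal M|$ *bits*.

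**Example 1.** Start uniformly in one of two states. From these, move with respective probabilities $\theta$ and $1-\theta$ to an absorbing state with reward 1, and otherwise to another absorbing state. All other rewards are zero. For $U=[0,1]$ the value is $\gamma/2$, whereas the rectangular extension has value 0.

**Likelihoods.** Throughout Sections 2–4, we assume without loss of generality that $1/\epsilon$ is an integer at least 10. Let $T=\lceil H\rceil\lceil\log(1/\epsilon)\rceil$. The return $R_T$ of the first $T$ periods differs from $R$ by at most $\gamma^T\le\epsilon$.

For a transition $e=(s,a,s')$, write $p_e(\theta)=P^\theta_{sas'}$. Let $\mathcal H_t$ be the set of histories with $t$ transitions $e_0,\dots,e_{t-1}$. A history $h\in\mathcal H_t$ has probability $\pi(h)L_h(\theta)$, where
$$\pi(h)=\mu_{s_0}\prod_{u<t}\pi(a_u\mid h_u),\qquad L_h(\theta)=\prod_{u<t}p_{e_u}(\theta),$$
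and $h_u$ is the prefix of length $u$. We call a function an *admissible product* if it is a product of at most $T$ affine functions that are nonnegative on $K$.

**Frames.** Let $X\subset\mathbb R^d$ be finite, of affine dimension $j$. A *frame* of $X$ is a tuple $w_0,\dots,w_j\in X$ spanning a simplex of largest $j$-dimensional volume. It defines coordinates $y(\theta)\in\mathbb R^j$ on the affine hull of $X$ by
$$\theta=w_0+\sum_{i=1}^j y_i(\theta)(w_i-w_0).$$
Replacing a vertex of the frame by $\theta$ multiplies the volume by the absolute value of the corresponding barycentric coordinate. Hence *all barycentric coordinates of a point of $X$ lie in $[-1,1]$*, and in particular $y(X)\subset[-1,1]^j$.

Using a frame of the vertices of $K$, we change coordinates so that $K$ contains the origin and the unit vectors and is contained in $[-1,1]^d$. Define
$$\tau=\epsilon/T,\qquad \Theta=K\cap(\tau/d)\mathbb Z^d,\qquad N=|\Theta|.$$
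Then $1/\tau\le N\le(2d/\tau+1)^d=n^{O(1)}$.

**Lemma 1.** *Every $\theta\in K$ has a partner $\theta'\in\Theta$ such that $L(\theta')\ge(1-\epsilon)L(\theta)$ for every admissible product $L$. Moreover, $|R(\pi,\theta)-R_T(\pi,\theta')|\le2\epsilon$ for every $\pi$.*

*Proof.* The set $(1-\tau)\theta+\tau K\subset K$ contains a closed cube of side $\tau/d$, hence a point $\theta'\in\Theta$. Every affine $\ell\ge0$ on $K$ satisfies $\ell(\theta')\ge(1-\tau)\ell(\theta)$, and $(1-\tau)^T\ge1-\epsilon$. Applying this to $L_h$ shows that the laws of the first $T$ transitions under $\theta$ and $\theta'$ are within $\epsilon$ in total variation. ∎

Choose one partner for each point of $U$, with grid points as their own partners, and let $\Theta_0\subset\Theta$ be the resulting set.

**Remark 1.** In the normalized coordinates, $\|P^\theta_{sa}-P^{\theta'}_{sa}\|_1\le2\|\theta-\theta'\|_1$, so $R_T(\pi,\cdot)$ is $T$-Lipschitz. Any set $U$ can therefore be replaced by a finite $\tau$-net at a cost of $O(\epsilon)$.

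**Likelihood sketches.** The next object stores an approximation of $L_h$, up to a factor that does not depend on $\theta$.

**Definition 2 (Sketch).** A *sketch* consists of disjoint finite sets $\mathcal M_0=\{m_0\},\mathcal M_1,\dots,\mathcal M_T$, a vector $L_m\in\mathbb R_+^\Theta$ for each of their elements, and, for each $m\in\mathcal M_t$ with $t<T$ and each transition $e$, a successor $\phi(m,e)\in\mathcal M_{t+1}$ and a multiplier $\kappa(m,e)\ge0$.

Reading a history $h$ from $m_0$ leads to an element $m(h)$. Let $c(h)$ be the product of the multipliers along the way, and let $\hat L_h=c(h)L_{m(h)}$. The sketch has *error* $\delta$ if
$$\sum_{h\in\mathcal H_t}\pi(h)\,|\hat L_h(\theta)-L_h(\theta)|\le\delta\qquad\forall\,\pi\in\Pi_{\sf H},\ \theta\in\Theta,\ t\le T.\tag{2.1}$$

**Proposition 1.** *From a sketch with error $\delta$, one can compute $R^\star$ within $\delta+2\epsilon$, and a $(2\delta+4\epsilon)$-optimal policy with memory set $\bigcup_t\mathcal M_t$. The running time is polynomial in the sizes of the instance and of the sketch.*

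*Proof.* For $m\in\mathcal M_t$ with $t<T$, introduce variables $x_{msa}\ge0$, subject to
$$\sum_ax_{m_0sa}=\mu_s,\qquad \sum_{a'}x_{m's'a'}=\sum_{\substack{m,\ e=(s,a,s')\\ \phi(m,e)=m'}}\kappa(m,e)\,x_{msa}\quad(m'\neq m_0).\tag{2.2}$$
We solve the linear program that maximizes $\min_{\theta\in\Theta_0}J(x,\theta)$, where
$$J(x,\theta)=(1-\gamma)\sum_{t<T}\gamma^t\sum_{m\in\mathcal M_t}\ \sum_{e=(s,a,s')}x_{msa}\,\kappa(m,e)\,L_{\phi(m,e)}(\theta)\,r_e.$$

Given a policy $\pi$, let $x^\pi_{msa}$ be the sum of $\pi(h)c(h)\pi(a\mid h)$ over the histories $h$ that end in $s$ and have $m(h)=m$. This vector satisfies (2.2). Also, $J(x^\pi,\theta)$ is the expression for $R_T(\pi,\theta)$ with each $L_h$ replaced by $\hat L_h$. By (2.1) and Lemma 1,
$$\Big|\min_{\theta\in\Theta_0}J(x^\pi,\theta)-\inf_{\theta\in U}R(\pi,\theta)\Big|\le\delta+2\epsilon.$$

Conversely, let $x$ be feasible. Let $\pi$ play $a$ in state $s$ with probability proportional to $x_{m(h)sa}$, and arbitrarily if these numbers all vanish or $t\ge T$. Induction on $t$ using (2.2) gives $x^\pi=x$. The feasible set is thus exactly $\{x^\pi:\pi\in\Pi_{\sf H}\}$, and both claims follow. ∎

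It remains to build small sketches with error $O(\epsilon)$. The constant is removed by rescaling $\epsilon$.

## 3. Uncertainty sets of fixed dimension

**Theorem 1.** *Fix $d$. Let $\beta=\beta_d(n)$ if $d\ge2$, and $\beta=\log^2n$ if $d=1$. For every RMDP with a $d$-dimensional uncertainty set, one can compute $R^\star$ within $\epsilon$, and an $\epsilon$-optimal policy with $O(\beta)$ bits of memory, in time $\mathrm{poly}(\mathrm{size})\cdot2^{O(\beta)}$.*

For $f\in\mathbb R^\Theta$, let $\|f\|=N^{-1}\sum_\theta|f(\theta)|$. Let $\mathcal F$ be the set of vectors $L/\|L\|$, where $L$ is an admissible product that does not vanish identically on $\Theta$. Put $\eta=\epsilon/(NT)$.

**Lemma 2.** *A subset of $\mathcal F$ whose mutual distances exceed $\eta$ has at most $2^{O(\beta)}$ elements.*

The idea is that only a few factors can vary much on the region where their product is not negligible.

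*Proof.* We give each product a code of $O(\beta)$ bits, such that products with equal codes are within $\eta$ after normalization. Let $\sigma=\eta/(100N)$ and $\Lambda=\ln(1/\sigma)=O(\log n)$. Let $\rho\in(0,1/2]$ be chosen below.

**Part 1: few factors vary.** Let $L=\prod_i\ell_i$, and let $\theta^*$ maximize $L$ on $K$. Rescale so that $\ell_i(\theta^*)=1$ for all $i$, and put $z_i=\ell_i-1$. First-order optimality gives
$$\sum_iz_i(\theta)\le0\qquad\forall\,\theta\in K.\tag{3.1}$$
By Lemma 1, $\max_\Theta L\ge1-\epsilon$. The set $W=\{\theta\in\Theta:L(\theta)\ge\sigma\}$ is therefore nonempty. Take a frame $w_0,\dots,w_j$ of $W$. By (3.1), at each $w_l$,
$$\sum_i\big(z_i-\ln(1+z_i)\big)\le\Lambda.$$
Each summand is at least $\min(z_i^2,1)/4$ and at least $z_i/2-1$. In particular, $0\le\ell_i(w_l)\le2\Lambda+3$.

Call $i$ *light* if $|z_i(w_l)|\le\rho/(2d+1)$ for all $l$, and *heavy* otherwise. Summing over the frame shows that there are $O(\Lambda/\rho^2)$ heavy factors.

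**Part 2: the code.** If $i$ is light, the coefficients of $z_i$ as an affine function of $y$ have absolute values summing to at most $\rho$. Let $F=\sum_{i\text{ light}}\ln\ell_i$ and $D=\lceil\ln(T/\sigma)/\ln(1/\rho)\rceil$. By (F1), on $[-1,1]^j$ the function $F$ is within $\sigma$ of a polynomial in $y$ of degree $D$, whose coefficients are bounded by $T$. The code of $L$ consists of:

1. the frame;
2. the coefficients of this polynomial, rounded down to multiples of $\sigma/(D+1)^d$;
3. the values $\ell_i(w_l)$ of the heavy factors, rounded down to multiples of $\sigma/((d+1)T)$.

Its length is
$$O\Big(\frac{\log^2n}{\rho^2}+\log n\,\Big(1+\frac{\log n}{\log(1/\rho)}\Big)^d\Big).$$
This is $O(\beta)$ if we take $\rho=1/2$ for $d=1$, and $\rho=\frac12(\log n)^{-1/4}$ for $d\ge2$.

**Part 3: equal codes give close products.** Let $L$ and $L'$ have the same code. On $\Theta\setminus(W\cup W')$, both are below $\sigma$. Let $\theta\in W\cup W'$. Its barycentric coordinates in the common frame lie in $[-1,1]$. So corresponding heavy factors differ by at most $\sigma/T$ at $\theta$, and $|F(\theta)-F'(\theta)|\le4\sigma$. Hence
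$$L'(\theta)\le e^{4\sigma}\prod_i\big(\ell_i(\theta)+\sigma/T\big).$$
For $0\le u\le\sigma/T$, inequality (3.1) and $z_i\ge-1$ give
$$\frac{\partial}{\partial u}\prod_i(\ell_i+u)=\sum_i\prod_{i'\ne i}(1+z_{i'}+u)\le\sum_ie^{-z_i+\sigma}\le3T.$$
Therefore $L'\le e^{4\sigma}(L+3\sigma)\le L+8\sigma$ at $\theta$, because $L\le 1$. By symmetry, $|L-L'|\le8\sigma$ on $\Theta$. Since $\|L\|\ge1/(2N)$, the normalized vectors are within $32N\sigma<\eta$. ∎

*Proof of Theorem 1.* We build sets $\mathcal M_t\subset\mathcal F$ layer by layer, starting from $L_{m_0}=1$. For $m\in\mathcal M_t$ and a transition $e$, set $\kappa(m,e)=\|L_mp_e\|$. If this is zero, the successor is arbitrary. Otherwise, the successor is an element of $\mathcal M_{t+1}$ within $\eta$ of $L_mp_e/\kappa(m,e)$. If there is no such element yet, we add this vector to $\mathcal M_{t+1}$.

By Lemma 2, each layer has $2^{O(\beta)}$ elements. Each element is a normalized product of at most $T$ transition probabilities, so its bit size is polynomial in the instance size and $n$.

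For $m=m(h)$,
$$\hat L_{he}-L_{he}=(\hat L_h-L_h)p_e+c(h)\big(\kappa(m,e)L_{\phi(m,e)}-L_mp_e\big).$$
Both $p_e(\theta)$ and $\kappa(m,e)$ sum to 1 over the next state. In particular, $\sum_{h\in\mathcal H_t}\pi(h)c(h)=1$. It follows that $\sum_{h\in\mathcal H_t}\pi(h)\|\hat L_h-L_h\|$ grows by at most $\eta$ per period. The sketch has error $NT\eta=\epsilon$, and Proposition 1 applies. ∎

## 4. A polynomial-time approximation scheme

The running time in Theorem 1 is quasi-polynomial in $H$ even for constant $\epsilon$. We now make it polynomial.

**Theorem 2.** *Fix $k$, and suppose that $K$ has at most $k$ vertices. One can compute $R^\star$ within $\epsilon$, and an $\epsilon$-optimal policy with $O(\log H+\log^{2d+2}(1/\epsilon))$ bits of memory, in time*
$$\mathrm{poly}(\mathrm{size},H)\cdot2^{O(\log^{2d+2}(1/\epsilon))}.$$

This covers all subsets of the convex hull of $k$ kernels, and in particular all models with a bounded number of parameters that vary in intervals.

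The sketch of Section 3 rounds $T$ times, so it stores every coefficient to high precision. To avoid this, we maintain a shrinking *window* of plausible parameters. A transition whose probability varies little on the window is summarized by a quadratic polynomial, which has boundedly many coefficients. The other transitions are rare, so their product can be rounded coarsely.

### 4.1. The sketch

For each nonempty $X\subset\Theta$, fix a frame $w_0,\dots,w_j$, with coordinates $y$. For a transition $e$, let $\bar p_e=\max_Xp_e$. Transitions with $\bar p_e=0$ are omitted from all sums. For the others, define
$$\ell_e=p_e/\bar p_e,\qquad z_e=1-\ell_e,\qquad g_e=\big(\ell_e(w_i)-\ell_e(w_0)\big)_{i=1}^j\in[-1,1]^j.$$
Then $\ell_e(\theta)-\ell_e(\theta')=g_e^\top(y(\theta)-y(\theta'))$ on $X$. The *information matrix* of a pair $(s,a)$ is
$$I_X(s,a)=\sum_{s'}\bar p_e\,g_eg_e^\top,\qquad e=(s,a,s').$$
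The frame property gives $\bar p_e\le\sum_ip_e(w_i)$, so $\operatorname{tr}I_X(s,a)\le d(d+1)$.

Let $\lambda=\lceil\log(N/\epsilon)\rceil=O(\log n)$ and $C_0=32+4d^2$. The construction uses constants $c_1,C_1$, fixed in Lemma 3, and parameters $\rho,B,\eta$, fixed in (4.1). A transition is *small* if $\|g_e\|_1\le\rho$, and *large* otherwise.

Each layer of the sketch has a *dead* element, which has $L_m=0$ and leads only to dead elements. Every other element of $\mathcal M_t$ is a tuple $(X,\hat I,Q,G,b)$. Here $X\subset\Theta$ is the window, $\hat I$ is a $j\times j$ matrix, $Q$ is a polynomial of degree at most 2, and $G$ is a product of $b$ affine functions. The initial tuple is $(\Theta,0,0,1,0)$. A transition $e=(s,a,s')$ is processed in three steps.

1. **Update.** If $\bar p_e=0$, or if $e$ is large and $b=B$, move to the dead element with multiplier 0. Otherwise the multiplier is $\bar p_e$.
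   - If $e$ is small, add $-z_e-z_e^2/2$ to $Q$.
   - If $e$ is large, multiply $G$ by $\ell_e+\rho^3$ and increase $b$ by one.
   - In both cases, add $I_X(s,a)$ to $\hat I$, after rounding its entries to multiples of $1/T$.

2. **Cut.** If $\operatorname{tr}\hat I\ge C_1\lambda$, choose $\hat\theta\in X$ at which $Ge^Q$ is at least half its maximum on $X$. Let
$$E=\big\{\theta\in X:\ (y(\theta)-y(\hat\theta))^\top\hat I\,(y(\theta)-y(\hat\theta))\le C_0\lambda\big\}.$$
Partition $\mathbb R^j$ into a fixed grid of cubes of side $c_1$. Keep in $X$ only the points whose cube meets $y(E)$. Reset $\hat I$ to zero.

3. **Merge.** We keep a list of polynomials for each pair $(t+1,X)$, and a list of products for each pair $(X,b)$.
   - Replace $Q$ by a member of its list that is within $\epsilon/T$ of $Q$ on $X$.
   - Replace $G$ by a member of its list that is within a factor $1+\eta$ of $G$ on $X$.
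   - A function with no such match is appended to its list. A function already in its list is left unchanged.

The vector $L_m$ is zero outside $X$. On $X$, it is a rational approximation of $Ge^Q$ within a factor $e^\epsilon$. We generate all reachable tuples, layer by layer.

**Lemma 3.** *For suitable constants $c_1$ and $C_1$, every sequence of at most $T$ transitions causes $O(\lambda)$ cuts, and only $2^{O(\lambda)}$ different windows can occur.*

*Proof.* At a cut, let $I$ be the exact sum of the information matrices since the previous cut. The entries of $I-\hat I$ are bounded by 1. So $I\succeq0$ has a unit eigenvector $v$ with eigenvalue at least $(C_1\lambda-d)/d$. For $\theta\in E$,
$$\big(v^\top(y(\theta)-y(\hat\theta))\big)^2\le\frac{d(C_0\lambda+4d^2)}{C_1\lambda-d}\le c_1^2,$$
provided $C_1$ is large enough in terms of $c_1$. In the coordinates $y$, the new window thus lies in the intersection of $[-1,1]^j$ with a slab of width $2c_1(1+\sqrt d)$. Choose $c_1$ so small that this intersection has volume at most $1/(2\,d!)$.

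The old frame has volume $1/j!$ in these coordinates. Hence each cut lowers the affine dimension of the window, or at least halves the volume of its frame. A nondegenerate $j$-simplex with vertices in $\Theta$ has volume between $(\tau/d)^j/j!$ and $O(1)$. The lower bound holds because a nonzero integer Gram determinant is at least 1. There are therefore $O(\log(1/\tau))=O(\lambda)$ cuts.

A cut is determined by a subset of the $O(1)$ cubes that meet $[-1,1]^j$. This bounds the number of windows. ∎

Between two cuts, the traces of the information matrices sum to $O(\lambda)$. So there is an integer $V=O(\lambda^2)$ that bounds, along every sequence, both the number of cuts and the total of these traces. This bound does not depend on $\rho,B,\eta$, and we set
$$\rho=\frac\epsilon{8dV},\qquad B=\frac{dV}{\rho^2\epsilon},\qquad\eta=\frac\epsilon{2B}.\tag{4.1}$$

### 4.2. Accuracy of the sketch

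**Proposition 2.** *The sketch has error $15\epsilon$.*

*Proof.* Fix $\pi$ and $\theta\in\Theta$. Call a history $h$ *good for $\theta$* if $m(h)$ is not dead and its window contains $\theta$. Prefixes of good histories are good, and $\hat L_h(\theta)=0$ for all other histories. Write $X_u$ for the window at time $u$, and put
$$I_u=I_{X_u}(s_u,a_u),\qquad\alpha_u=8d\rho\operatorname{tr}I_u.$$
By (4.1), $\sum_u\alpha_u\le\epsilon$.

**Part 1: a slightly inflated likelihood.** Relative to the current window $X$, define
$$\tilde p_e=\begin{cases}\bar p_e\exp(-z_e-z_e^2/2)&\text{if $e$ is small,}\\ \bar p_e(\ell_e+\rho^3)&\text{if $e$ is large.}\end{cases}$$
If $e$ is small, then $0\le z_e\le2\|g_e\|_1\le1/2$ on $X$. In this range, $0\le-z-z^2/2-\ln(1-z)\le z^3$. So on $X$,
$$0\le\tilde p_e-p_e\le\bar p_ez_e^3\le8d\rho\,\bar p_e\|g_e\|_2^2.$$
If $e$ is large, then $\rho^2\le d\|g_e\|_2^2$, and the same final bound holds. Thus, on $X_u$,
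$$\tilde p_e\ge p_e,\qquad\sum_{s'}(\tilde p_e-p_e)\le\alpha_u,\qquad\sum_{s':\,e\text{ large}}p_e\le\frac d{\rho^2}\operatorname{tr}I_u.\tag{4.2}$$

Let $\tilde L_h=\prod_u\tilde p_{e_u}$. By (4.2) and induction on $t$, the sum of $\pi(h)\tilde L_h(\theta)\exp(-\sum_{u<t}\alpha_u)$ over good $h\in\mathcal H_t$ is at most 1. Therefore
$$\sum_{h\in\mathcal H_t\text{ good}}\pi(h)\tilde L_h(\theta)\le e^\epsilon.\tag{4.3}$$

Without merging, $c(h)Ge^Q$ would equal $\tilde L_h$. On the current window, the merges of $Q$ change its logarithm by at most $\epsilon$ in total. A merge can change $G$ only after a large transition or a cut, so at most $B+V\le2B$ times, for a total of at most $2B\eta=\epsilon$. On the current window, at every stage, we thus have
$$e^{-2\epsilon}\tilde L_h\le c(h)Ge^Q\le e^{2\epsilon}\tilde L_h.\tag{4.4}$$

**Part 2: the true parameter is rarely cut.** We adapt the Hellinger argument from the analysis of maximum likelihood estimators; see for instance [20]. Fix $\theta'\in\Theta$, and suppose that $h_u$ is good for both $\theta$ and $\theta'$. Let $\Delta_u=y(\theta)-y(\theta')$ in the frame of $X_u$. Abbreviate $p=p_e(\theta)$, $p'=p_e(\theta')$ and $\tilde p'=\tilde p_e(\theta')$. Then
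$$\tfrac14\bar p_e(g_e^\top\Delta_u)^2\le(\sqrt p-\sqrt{p'})^2\le2(\sqrt p-\sqrt{\tilde p'})^2+2(\tilde p'-p').$$
Summing over $s'$ and using (4.2),
$$\sum_{s'}\sqrt{p\,\tilde p'}=\frac12\sum_{s'}(p+\tilde p')-\frac12\sum_{s'}(\sqrt p-\sqrt{\tilde p'})^2\le1+\alpha_u-\frac{\Delta_u^\top I_u\Delta_u}{16}.\tag{4.5}$$

Set $Z_0(\theta')=1$. For $t\ge1$, set
$$Z_t(\theta')=\Big(\frac{\tilde L_{h_t}(\theta')}{L_{h_t}(\theta)}\Big)^{1/2}\exp\sum_{u<t}\Big(\frac{\Delta_u^\top I_u\Delta_u}{16}-\alpha_u\Big)$$
if $h_{t-1}$ is good for both parameters, and $Z_t(\theta')=0$ otherwise. By (4.5), this is a nonnegative supermartingale under $(\pi,P^\theta)$. The maximal inequality and a union bound show that, with probability at least $1-\epsilon$, we have $Z_t(\theta')\le N/\epsilon$ for all $t$ and $\theta'$.

On this event, suppose that $h_{t-1}$ is good for $\theta$ and that the next transition causes a cut. By (4.4),
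$$\tilde L_{h_t}(\hat\theta)\ge\tfrac12e^{-4\epsilon}\tilde L_{h_t}(\theta)\ge\tfrac14L_{h_t}(\theta).$$
Taking $\theta'=\hat\theta$ gives
$$\sum_{u<t}\Delta_u^\top I_u\Delta_u\le16\big(\ln(N/\epsilon)+\ln2+\epsilon\big)\le32\lambda.$$
All terms are nonnegative, so we may keep only those since the previous cut. Passing to $\hat I$ adds at most $4d^2$. Hence $\theta\in E$, and $\theta$ survives the cut.

**Part 3: conclusion.** After a good history, a transition with $\bar p_e=0$ has probability zero. By (4.2), the expected number of large transitions made after good histories is at most $dV/\rho^2=\epsilon B$. So there are more than $B$ of them with probability at most $\epsilon$. Together with Part 2, this shows that $h_t$ is good with probability at least $1-2\epsilon$.

For good $h$, (4.4) and the rounding of $L_m$ give $e^{-3\epsilon}L_h\le\hat L_h\le e^{3\epsilon}\tilde L_h$ at $\theta$. Hence
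$$|\hat L_h-L_h|\le e^{3\epsilon}\tilde L_h-e^{-3\epsilon}L_h+3\epsilon L_h.$$
By (4.3), the left side of (2.1) is at most
$$e^{4\epsilon}-e^{-3\epsilon}(1-2\epsilon)+3\epsilon+2\epsilon\le15\epsilon.\qquad∎$$

### 4.3. Size of the sketch

The next lemma is the only place where the number of vertices of $K$ matters. Let $\Gamma=\log(B/(\eta\rho))=O(\log(\lambda/\epsilon))$.

**Lemma 4.** *Each list of products has at most $2^{O(\Gamma^{2d+2})}$ members.*

*Proof.* Consider the list of $(X,b)$. Since windows only shrink, induction shows that every member is a product of $b\le B$ affine functions $\ell$ with $\ell\ge\rho^3$ on $K$ and $\ell\le2$ on $X$.

Let $K'\supset X$ be the set of points of $K$ in the affine hull of $X$ whose barycentric coordinates lie in $[-1,1]$. It is a polytope with $O(1)$ facets, so it has $J=O(1)$ vertices $v_1,\dots,v_J$. Each factor satisfies $\rho^3\le\ell(v_i)\le2(d+1)$.

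Write each $\theta\in X$ as a convex combination $\sum_i\xi_i(\theta)v_i$ with at most $d+1$ nonzero weights. Let $\omega=\rho^3/(2(d+1)J)$. Partition $X$ into cells according to the integers $\lfloor\log_{5/4}(\xi_i(\theta)+\omega)\rfloor$, $i\le J$. There are $O(\Gamma^{d+1})$ cells. If $\theta$ and $\theta'$ share a cell, then
$$|\ell(\theta')-\ell(\theta)|\le\frac14\sum_i(\xi_i(\theta)+\omega)\,\ell(v_i)\le\frac{\ell(\theta)+\rho^3}4\le\frac{\ell(\theta)}2.$$

Expand $\ln\ell$ around one point of each cell, to degree $D=\lceil\log(8B/\eta)\rceil$. By (F1), $\ln G$ is within $\eta/8$, on $X$, of a function that is a polynomial of degree at most $D$ on each cell. These functions form a vector space of dimension $O(\Gamma^{2d+1})$.

The logarithms of two members of the list differ by more than $\ln(1+\eta)\ge\eta/2$ somewhere on $X$. Their approximations are therefore $\eta/4$ apart in the supremum norm, and they are bounded by $3B\ln(1/\rho)+1$. The claim follows from (F2). ∎

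*Proof of Theorem 2.* There are $n^{O(1)}$ windows by Lemma 3, and $n^{O(1)}$ values of $t$ and $b$. The entries of $\hat I$ are multiples of $1/T$ of size $O(\lambda)$, which gives $n^{O(1)}$ matrices.

At time $t$ we have $|Q|\le t$ on the window. Polynomials of degree at most 2 form a space of bounded dimension, so by (F2) each list of polynomials has $n^{O(1)}$ members. For the lists of products, we use Lemma 4 and
$$\Gamma^{2d+2}=O\big(\log^{2d+2}(1/\epsilon)+(\log\lambda)^{2d+2}\big)=O\big(\log^{2d+2}(1/\epsilon)+\log n\big).$$
The sketch therefore has $H^{O(1)}2^{O(\log^{2d+2}(1/\epsilon))}$ elements.

Each stored function is a sum or a product of at most $T$ rational terms of polynomial bit size. Each step thus takes time polynomial in the instance size, $n$ and the lengths of the lists. Propositions 1 and 2 complete the proof. ∎

## 5. Lower bounds on time and memory

We use ETH in the form given by the sparsification lemma [9]: no deterministic algorithm decides the satisfiability of 3-CNF formulas with $M$ clauses in time $2^{o(M)}$.

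**Theorem 3.** *Fix $d\ge1$. The following statements hold for RMDPs with $U=K=[0,1]^d$ and two actions, even when the instance size and $H$ are polylogarithmic in $1/\epsilon$.*

1. *For a sequence of accuracies $\epsilon\to0$, there are instances in which every $\epsilon$-optimal policy uses $\Omega(\beta_d(n))$ bits of memory.*
2. *Under ETH, no algorithm computes $R^\star$ within $\epsilon$ in time $\mathrm{poly}(\mathrm{size})\cdot2^{o(\beta_d(n))}$.*

We build an RMDP in which the decision-maker must balance a signed sum of integer vectors. Balancing products of probabilities also underlies the NP-hardness result for two environments in [17]. Here we must fit many independent coordinates into $d$ affine parameters.

Let $D$ be a large integer, and put
$$Y=\{0,1/D,\dots,(D-1)/D\}^d,\qquad J=|Y|=D^d,\qquad b=\lceil D\log D\rceil.$$

**Lemma 5.** *Let $z_1,\dots,z_q\in\mathbb Z^Y$, with $q\le5Jb$. Suppose that the entries of each vector sum to zero and are bounded by $J8^b$ in absolute value. In time $\mathrm{poly}(D)$, one can construct an RMDP with $U=[0,1]^d$, two actions and $H=\mathrm{poly}(D)$, and rationals $W_0\in[1/2,1]$ and $\zeta=2^{-\Theta(b)}$, with the following properties.*

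*The decision-maker chooses signs $x_1,\dots,x_q\in\{\pm1\}$ in turn. Every policy induces a distribution of $x$ that does not depend on $\theta$, and has return $1-\mathbb E\,W_x(\theta)$, where:*

- *if $\sum_ix_iz_i=0$, then $|W_x(\theta)/W_0-1|\le\zeta$ for all $\theta\in[0,1]^d$;*
- *otherwise, $J^{-1}\sum_{\theta\in Y}W_x(\theta)/W_0\ge1+10\zeta$.*

*Proof.* Let $\rho=1/(60(d+2)J^2b)$ and $\gamma=1-\rho$. For $u\in Y$, let $f_u(\theta)=1-\rho\,u^\top\theta$.

**Part 1: interpolation.** Consider the matrix $F=(1/f_u(\theta))_{\theta,u\in Y}$. For a multi-index $\alpha$, let $v_\alpha=(\theta^\alpha)_{\theta\in Y}$, with $0^0=1$. Let $V$ be the square matrix with columns $v_\alpha$ for $\alpha\in\{0,\dots,D-1\}^d$. Expanding the geometric series gives
$$F=\sum_{\alpha\in\mathbb N^d}\frac{|\alpha|!}{\alpha!}\,\rho^{|\alpha|}\,v_\alpha v_\alpha^\top\ \succeq\ \rho^{dD}\,VV^\top.$$
The entries of $V^{-1}$ are coefficients of products of $d$ Lagrange polynomials $\prod_{l\ne i}(D\theta_j-l)/(i-l)$, so they are bounded by $(2D)^{dD}$. Since $1/\rho=\mathrm{poly}(D)$, we get $\|F^{-1}\|_2\le2^{O(b)}$.

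Let $a_i=F^{-1}z_i$. All its entries $a_{iu}$ are bounded by some $\bar a=2^{O(b)}$, and
$$\sum_{u\in Y}\frac{a_{iu}}{f_u(\theta)}=z_i(\theta)\qquad\forall\,\theta\in Y.\tag{5.1}$$
Let $\delta=2^{-Cb}$ and $\zeta=\delta^2/(12J)$. We take the integer $C=C(d)$ large enough that
$$\delta\bar a\le\rho,\qquad qJ(2\delta\bar a)^3\le\zeta/2,\qquad2\delta qJ8^b\le1.\tag{5.2}$$
The affine functions $\varphi^\pm_{iu}=(1-\rho)(f_u\pm\delta a_{iu})$ then take values in $[1-(d+2)\rho,\,1]$ on the cube.

**Part 2: the instance.** There are two absorbing states, *safe* and *bad*. The reward is 0 in the bad state and 1 elsewhere. Let $c=1-2(d+2)\rho$. We use two kinds of states, in which both actions have the same effect.

- A *test* for $\varphi$ advances with probability $\varphi(\theta)$, and otherwise moves to the safe state. Its discounted probability of advancing is $\gamma\varphi$.
- A *loop* for $\varphi$ stays in place with probability $(1-\varphi(\theta))/\gamma$, advances with probability $c$, and otherwise moves to the safe state. Its discounted probability of eventually advancing is $\gamma c/\varphi$.

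All these probabilities are valid and affine in $\theta$.

The process starts in decision state 1. In decision state $i$, action $x_i$ leads to a chain of $2J$ tests, two for each function $\varphi^{x_i}_{iu}$, $u\in Y$. Both chains end in decision state $i+1$. The two chains of decision $q$ end in a common chain of $2qJ$ loops, one for each function $\varphi^\pm_{iu}$. The last loop advances to the bad state.

Before its last decision, a policy learns nothing except that all tests have been passed. Running it along the paths on which all tests are passed defines a distribution of $x$ that does not depend on $\theta$. The return is $1-\mathbb E\,W_x(\theta)$, where $W_x$ is the discounted probability of reaching the bad state:
$$W_x=W_0\prod_{i,u}\frac{(\varphi_{iu}^{x_i})^2}{\varphi_{iu}^+\varphi_{iu}^-}=W_0\prod_{i,u}\Big(\frac{f_u+\delta a_{iu}}{f_u-\delta a_{iu}}\Big)^{x_i},\qquad W_0=\gamma^{q+4qJ}c^{2qJ}.$$
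Here $W_0\ge1-6(d+2)qJ\rho\ge1/2$.

**Part 3: the gap.** For $|w|\le1/2$, we have $|\ln\frac{1+w}{1-w}-2w|\le|w|^3$. By (5.2),
$$\Big|\ln\frac{W_x(\theta)}{W_0}-2\delta\sum_u\frac{\sum_ix_ia_{iu}}{f_u(\theta)}\Big|\le\frac\zeta2\qquad\forall\,\theta\in[0,1]^d.$$
Let $Z=\sum_ix_iz_i$. If $Z=0$, then $\sum_ix_ia_i=F^{-1}Z=0$, which proves the first property.

Otherwise $Z$ is a nonzero integer vector with zero sum, and $|2\delta Z(\theta)|\le1$ by (5.2). Using (5.1) and the inequality $e^w\ge1+w+w^2/3$ for $|w|\le1$,
$$\frac1J\sum_{\theta\in Y}\frac{W_x(\theta)}{W_0}\ge e^{-\zeta/2}\Big(1+\frac{4\delta^2}{3J}\Big)=e^{-\zeta/2}(1+16\zeta)\ge1+10\zeta.\qquad∎$$

*Proof of Theorem 3.* We apply Lemma 5 with $\epsilon=\zeta$. Then $\log n=\Theta(D\log D)$, and so $\beta_d(n)=\Theta(Jb)$.

**Part 1: memory.** Let $\mathbf 1_\theta\in\mathbb Z^Y$ be the unit vector at $\theta$. Consider the $q'=(J-1)b$ vectors
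$$2^l(\mathbf 1_\theta-\mathbf 1_0),\qquad \theta\in Y\setminus\{0\},\quad 0\le l<b,$$
followed by their negatives. Write $x$ for the first $q'$ signs and $x'$ for the last $q'$. By uniqueness of binary expansions, the signed sum vanishes exactly when $x'=x$.

In the instance of Lemma 5, replace each of the first $q'$ decisions by a fair coin. The policy that copies the coins shows that $R^\star\ge1-W_0(1+\zeta)$.

Now take a policy with memory set $\mathcal M$, run along the paths on which all tests are passed. Let $m$ be its memory on reaching decision state $q'+1$. Given $m$, the vectors $x$ and $x'$ are independent. Hence
$$\Pr(x'=x)\le2^{-q'}\sum_{m\in\mathcal M}\ \sum_{\xi\in\{\pm1\}^{q'}}\Pr(x'=\xi\mid m)\le 2^{-q'}|\mathcal M|.$$
Suppose that $|\mathcal M|\le2^{q'-1}$. Then the return, averaged over $\theta\in Y$, is at most
$$1-W_0\,\frac{(1-\zeta)+(1+10\zeta)}2\le R^\star-\frac72W_0\zeta<R^\star-\epsilon.$$
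So every $\epsilon$-optimal policy uses more than $q'-1=\Omega(\beta_d(n))$ bits.

**Part 2: time.** Given a 3-CNF formula with $M$ clauses, choose the least $D$ such that $(J-1)b\ge M$. Then $Jb=O(M)$.

Introduce one sign for each variable that occurs, two slack signs $\sigma_1,\sigma_2$ for each clause, and one further sign $x_0$. There are at most $5M+1\le5Jb$ signs. Represent a literal by the sign of its variable or its negative. To a clause with literals $l_1,l_2,l_3$, associate the equation
$$l_1+l_2+l_3+\sigma_1+\sigma_2-x_0=0.$$
The system is homogeneous, so we may assume $x_0=1$. The slack signs can then be chosen to satisfy the equation exactly when some literal equals $+1$. The system is therefore solvable if and only if the formula is satisfiable.

Assign at most $b$ equations to each point of $Y\setminus\{0\}$, and add them with weights $1,8,\dots,8^{b-1}$. Each left side is an integer in $[-6,6]$, so the weighted sum vanishes only if every term does. For each sign, collect its coefficients in a vector $z_i$, and choose $z_i(0)$ so that the entries sum to zero. These entries are bounded by $J8^b$. The formula is satisfiable exactly when some signed sum of the $z_i$ is zero.

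By Lemma 5, $R^\star\ge1-W_0(1+\zeta)$ if the formula is satisfiable. Otherwise, averaging over $Y$ gives $R^\star\le1-W_0(1+10\zeta)$. The gap exceeds $2\epsilon$. An algorithm as in the statement would thus decide satisfiability in time $2^{o(Jb)}=2^{o(M)}$. ∎

## 6. Discussion

**Dimension as a second source of tractability.** Rectangular sets may have many parameters, each acting in one state. The sets studied here have few parameters, each of which may act everywhere. Unlike the weakly compatible sets of [5], they can be far less conservative than their rectangular extensions (Example 1). In our linear program, the minimum over $\theta$ is taken once, outside the sum over periods, and the resulting policy may depend on the initial distribution.

**The cost of memory.** Exact optimality may require infinite memory [18]. For $\epsilon$-optimality and $d\ge2$, Theorems 1 and 3 show that $\Theta(\beta_d(n))$ bits are necessary and sufficient in the worst case, whatever the numbers of states and actions. For boxes and fixed $\epsilon$, Theorem 2 needs only $O(\log H)$ bits, the same order as a clock.

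**Other criteria.** Condition (2.1) holds for every policy and every parameter in $\Theta$. We may therefore replace the minimum in Proposition 1 by an average, or subtract from $J(x,\theta)$ the optimal value of the MDP $P^\theta$. Theorems 1 and 2 then give policies that are $\epsilon$-optimal for any finitely supported prior, or for minimax regret, with the same bounds.

**Limitations.** The degrees of our polynomials grow with the dimension, and we make no claim of practical efficiency. The running times depend on $1/(1-\gamma)$, and not only on the bit length of $\gamma$. For $d=1$, a factor $\log\log n$ separates the exponents in Theorems 1 and 3. We also do not know whether Theorem 2 holds for fixed $d$ without a bound on the number of vertices of $K$.

## 7. Conclusion

Robust MDPs with a bounded number of interval parameters admit a polynomial-time approximation scheme over all history-dependent policies, whether or not a Bellman equation holds. This gives a positive answer, for approximate optimality, to the closing question of [5]. For general uncertainty sets of dimension $d\ge2$, the exponent $(\log n)^{d+1}/(\log\log n)^d$ determines the memory of near-optimal policies and, under ETH, the time needed to approximate the optimal value. A natural next step is to identify models that stay tractable when a few global parameters are combined with local rectangular uncertainty.
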